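\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\sCP}{s_{\mathrm{CP}}}
\newcommand{\sG}{s_{\mathrm{G}}}

\title{Multi-Resolution Hashing for Subquadratic\\ Sparsification of Geometric Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set of $n$ points in $\R^d$ and a kernel define a complete weighted graph. We study when a spectral sparsifier of this graph can be found in truly subquadratic time in high dimensions. Alman, Chu, Schild and Song [FOCS'20] gave an almost-linear algorithm when the logarithm of the kernel is $o(\log n)$-Lipschitz in the logarithm of the distance, and proved hardness when this constant is somewhat above $\log^2 n$. The range left open contains Gaussian graphs with polynomially bounded weights.

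We show that the threshold is $\Theta(\log n)$. If the weights vary by at most a factor $D$ when a distance changes by a factor $e^{\delta}$, we find a sparsifier in time $\tO(d(nD+n^{2-\delta^2/100})/\eps^2)$. The first term is optimal, and under SETH the saving in the second must vanish with $\delta$. The algorithm applies the \emph{multi-resolution hashing} principle of Charikar and Siminelakis [FOCS'19] to leverage scores, which it resolves by effective resistance, by distance and by weight.

For Gaussian graphs with weights at least $n^{-C}$ we obtain time $n^{1+0.173C+o(1)}$, and a truly subquadratic bound for every constant $C$. The best possible saving in the exponent agrees, up to constant factors, with that of $(1+\Theta(1/C))$-approximate closest pair.
\end{abstract}

\tableofcontents

\section{Introduction}

Graph methods for data analysis begin by joining every two data points with an edge whose weight measures their similarity. The input has size $nd$ but the graph has $\binom n2$ edges, and writing it down can cost more than everything that follows. One would like to pass directly from the points to a sparse graph with the same behavior.

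Let $X$ be a set of $n$ points in $\R^d$, and let $w:X\times X\to[0,1]$ be a symmetric function that can be evaluated in time $O(d)$. Its Laplacian is
\[
L_w=\sum_{\{a,b\}}w(a,b)L_{ab},\qquad L_{ab}=(e_a-e_b)(e_a-e_b)^\top .
\]
A weighted graph $H$ on $X$ is an \emph{$\eps$-sparsifier} if $(1-\eps)L_w\preceq L_H\preceq(1+\eps)L_w$. Such a graph can stand in for the original in several tasks:
\begin{itemize}
\item \emph{Spectral clustering:} all degrees and all Laplacian eigenvalues are preserved to relative error $\eps$.
\item \emph{Cut problems:} the weight of every cut is preserved, however small it is.
\item \emph{Diffusion and label propagation:} a Laplacian system can be solved to error $O(\eps)$ in the energy norm by solving it in $H$.
\end{itemize}

If every weight is at least $\tau$, then $O(n\log n/(\tau\eps^2))$ uniformly random edges give a sparsifier. This saves nothing once $\tau\le 1/n$. Yet graph algorithms usually allow any polynomial ratio between weights, and the Gaussian kernel $e^{-\|a-b\|_2^2}$ produces such ratios at diameter $O(\sqrt{\log n})$. The question, raised by the work of Alman, Chu, Schild and Song~\cite{ACSS}, is \emph{how fast may a kernel vary before sparsification takes quadratic time?}

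We measure the variation at a given resolution. Distances are in $\ell_2$ or $\ell_1$, and logarithms are natural.

\begin{definition}[Stability]
For $\delta\in(0,1]$ and $D\ge1$, the function $w$ is \emph{$(\delta,D)$-stable} if $w(a,b)\le D\,w(a,b')$ whenever $b,b'\ne a$ and $e^{-\delta}\le\|a-b\|/\|a-b'\|\le e^{\delta}$.
\end{definition}

A radial kernel $f(\|a-b\|)$ is \emph{$\Lambda$-log-Lipschitz} if $u\mapsto\log f(e^u)$ is $\Lambda$-Lipschitz. This is a form of the multiplicative Lipschitz condition of~\cite{ACSS}, and it implies $(\delta,e^{\Lambda\delta})$-stability for every $\delta$. Stable weights need not be monotone, continuous or radial. Table~\ref{tbl} lists examples.

\begin{table}[t]
\centering
\caption{Stable weights, up to normalization. Here $r=\|a-b\|$ and $\delta\le1/2$.}\label{tbl}
\smallskip
\begin{tabular}{lc}
\toprule
$w(a,b)$ & $D$\\
\midrule
$e^{-r^p}+\tau$, where $0<p\le2$ & $2\tau^{-4\delta}$\\
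$r^{\Lambda}$, \ $r^{-\Lambda}$, \ $(1+r^2)^{-\Lambda/2}$ & $e^{\Lambda\delta}$\\
$e^{g(\langle a,b\rangle)}$ on the Euclidean unit sphere, $g$ $\Lambda$-Lipschitz & $e^{4\Lambda\delta}$\\
a $(\delta,D_0)$-stable weight times arbitrary symmetric factors in $[1/B,1]$ & $BD_0$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Our results}

Suppose that all distances lie in a known interval whose endpoints have ratio $\Phi$, the \emph{spread}. The notation $\tO$ hides factors polylogarithmic in $n\Phi/(\tau\eps)$.

\begin{theorem}[Main Result]\label{thm:main}
Let $w$ be $(\delta,D)$-stable with values in $[\tau,1]$, and let $\eps\in(0,1)$. With probability at least $1-1/n$, one can compute an $\eps$-sparsifier with $O(n\log n/\eps^2)$ edges in time
\[
\tO\Bigl(\frac{d}{\eps^2}\bigl(nD+n^{2-\delta^2/100}\bigr)\Bigr).
\]
\end{theorem}

\begin{corollary}\label{cor:lip}
For every constant $C\ge1$, the graph of a $(C\log n)$-log-Lipschitz kernel on a set of polynomial spread can be $\eps$-sparsified in time $\tO(d\,n^{2-1/(400C^2)}/\eps^2)$.
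\end{corollary}

Neither term in Theorem~\ref{thm:main} can be dropped. We write SETH for the Strong Exponential Time Hypothesis against randomized algorithms.

\begin{theorem}\label{thm:lower}
Consider algorithms that output a $\frac12$-sparsifier with probability at least $9/10$.
\begin{enumerate}
\item[(a)] For $16\le D\le n$, the class of $(1,D)$-stable weights requires $\Omega(nD)$ evaluations of $w$.
\item[(b)] Under SETH, for no $\varphi>0$ does time $n^{2-\varphi}d^{O(1)}$ suffice for all radial $(1,4n)$-stable weights.
\item[(c)] Under SETH, for every $\varphi>0$ there is a $C$ such that time $n^{2-\varphi}d^{O(1)}$ does not suffice for all $(C\log n)$-log-Lipschitz kernels.
\end{enumerate}
The hard instances have polynomial spread and polynomially bounded weights.
\end{theorem}

Corollary~\ref{cor:lip} and part (c) answer the question above. Under SETH, the class of $\Lambda$-log-Lipschitz kernels can be sparsified in truly subquadratic time when $\Lambda=O(\log n)$, and it cannot when $\Lambda=\omega(\log n)$. The new content is the algorithm. The lower bounds follow by standard arguments.

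For the Gaussian kernel we can say more, with no condition on the spread. Let $\lambda_2$ be the second smallest eigenvalue of $L_w$. If all weights are at least $\tau$ then $\lambda_2\ge\tau n$, and only this weaker condition is needed.

\begin{theorem}\label{thm:gauss}
Let $w(a,b)=e^{-\|a-b\|_2^2}$, and let $\tau\in(0,1]$ be given with $\lambda_2\ge\tau n$. With probability at least $1-1/n$, one can compute an $\eps$-sparsifier with $O(n\log n/\eps^2)$ edges
\begin{enumerate}
\item[(a)] in time $\tO(d\,n\,\tau^{-0.173-o(1)}/\eps^2)$;
\item[(b)] in time $\tO(d\,n^{7/4}/\eps^2+n^{2-\Omega(C^{-1/3}/\log C)})$, if $\tau=n^{-C}$ for a constant $C\ge2$.
\end{enumerate}
\end{theorem}

Part (b) comes from an equivalence. In \emph{$\delta$-closest pair} we are given $r>0$ and two sets of at most $n$ points in Euclidean space. We must accept if some cross pair is within distance $r$, and reject if no cross pair is within distance $e^\delta r$. The \emph{saving} of a problem is the supremum of those $\varphi\in[0,1]$ for which it can be solved in time $n^{2-\varphi}d^{O(1)}$ with probability $9/10$. Let $\sCP(\delta)$ be the saving of $\delta$-closest pair. Let $\sG(C)$ be the saving of $\frac12$-sparsifying Gaussian graphs whose weights are at least $n^{-C}$.

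\begin{theorem}\label{thm:equiv}
For every $C\ge40$, \ $\frac18\,\sCP\bigl(\frac1{32C}\bigr)\le\sG(C)\le\sCP\bigl(\frac{40}{C}\bigr)$.
\end{theorem}

\paragraph{Extensions.} The proofs give two further statements.
\begin{enumerate}
\item \emph{Arbitrary point sets:} without any assumption on $\lambda_2$, the same algorithms approximate $L_w+\tau nI$. For every Gaussian graph, $L_w+I$ is thus approximated to a factor $1\pm\eps$ in time $\tO(d\,n^{1.173+o(1)}/\eps^2)$.
\item \emph{Other weights:} our reduction from sparsification to summation (Theorem~\ref{thm:reduction}) uses no geometry, and applies to any implicitly given graph.
\end{enumerate}

\subsection{Motivation: the price of rounding}

One way to sparsify a geometric graph is to cover its edges by bicliques on which the distance is constant up to a factor $e^\delta$, and to sample uniformly in each. The weights in a biclique differ by up to a factor $D$, so it must be oversampled by that factor. The cost is the \emph{product} of $D$ and the size of the cover. For $\Lambda=C\log n$ we have $D=n^{C\delta}$. Even a cover of size $n^{2-c\delta}$ would then help only when $C<c$, whatever the choice of $\delta$.

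In Theorem~\ref{thm:main} the two costs are \emph{added}. We may therefore shrink $\delta$ until $D=\sqrt n$ and keep whatever saving remains in the second term.

\subsection{Our techniques}

Charikar and Siminelakis~\cite{CS19} estimate a sum $\sum_b w(a,b)$ when no single hashing scheme matches the summand. They use many schemes, each concentrated on a narrow range of distances, and share the sum among them with a partition of unity. We apply this principle to the \emph{leverage score} $w(a,b)R(a,b)$, where $R$ is effective resistance. Sampling edges by leverage score gives a sparsifier~\cite{SS}, but $R$ depends on the entire graph. This leads to the question:
\begin{center}
\emph{Can leverage scores be split into a few resolutions, each of which is easy to sample?}
\end{center}

\paragraph{Resolution in resistance.} A crude sparsifier gives vectors $z_a$ of small dimension with $\|z_a-z_b\|_2^2\approx R(a,b)$. Fix a coordinate and a dyadic scale. The points that exceed $a$ in this coordinate by an amount of this scale form an interval in sorted order. We obtain a partition of unity on the edges with $\tO(n)$ pieces, each a star from one vertex to an interval. Within a piece it is enough to sample by weight. The crude sparsifier comes from running the same procedure on a more strongly regularized Laplacian.

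\paragraph{Resolution in distance and weight.} We now need the total weight of such a star to relative error, even when it is far below $1/n$. We split the star by distance and by dyadic weight. Each cell gets a hashing scheme whose collision probability peaks at its distance, applied to a subsample whose rate is proportional to its weight. Points at a different distance are suppressed by the hash function, which accounts for $n^{1-\delta^2/100}$ work per query. Points at a similar distance have weight within a factor $D$, so only $O(D)$ of them are in the subsample. These two kinds of points are disjoint, and so the costs add.

\paragraph{Summary.} Sparsification reduces to $\tO(n/\eps^2)$ summation queries with relative error. For stable weights, multi-resolution hashing answers each query in sublinear time.

\subsection{Previous work}

\subsubsection{Geometric decompositions}
Alman et al.~\cite{ACSS} combine random projection with well-separated pair decompositions. Up to factors depending on $d$, $\eps$ and the logarithm of the weight ratio, their running time is $n\cdot2^{O(\sqrt{\Lambda\log n})}$. They also prove hardness under SETH for kernels that violate their condition with $\Lambda$ somewhat above $\log^2n$. Quanrud~\cite{Qua} gives near-linear algorithms for metrics and for the smooth kernels of~\cite{BCIS}.

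\paragraph{Comparison.} The bound of~\cite{ACSS} is subquadratic only when $\Lambda/\log n$ is below a small constant. Corollary~\ref{cor:lip} allows every constant. For $\Lambda=o(\log n)$ the earlier algorithms remain faster than ours.

\subsubsection{Sampling through density estimation}
Bakshi, Indyk, Kacham, Silwal and Zhou~\cite{BIKSZ} sample edges by weight, descending a binary tree of density estimators. We use their descent. They obtain a sparsifier with $n\cdot\mathrm{poly}(1/\tau,1/\eps,\log n)$ density queries. Macgregor and Sun~\cite{MS} use a similar sampler to preserve cluster structure, which is a weaker guarantee.

\paragraph{Comparison.} Sampling by weight can miss a light edge that carries most of a cut, and the powers of $1/\tau$ pay for this. We make $\tO(n/\eps^2)$ queries. To our knowledge, no truly subquadratic algorithm was known for Gaussian graphs even at $\tau=1/n$.

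\subsection{Related work}

\paragraph{Pairwise summation.} Hashing-based estimators, and the second moment argument that we use, were introduced in~\cite{CS17}. The multi-resolution estimators of~\cite{CS19} are sublinear for log-convex functions on the sphere with Lipschitz constant below $\log n$. Subsampling before hashing is from~\cite{BIW}. Sampling each weight class at its own rate, and counting collisions by means of the value of the sum, is from~\cite{CKNS}. Density estimation is applied to other matrix problems in~\cite{BIMW,SSX}.

\paragraph{Implicit graphs.} The chain of regularized Laplacians is due to Li, Miller and Peng~\cite{LMP} and Kapralov et al.~\cite{KLMMS}. Vertices are grouped by a resistance embedding in the streaming algorithm of~\cite{KMMMNST}. Beretta et al.~\cite{BCJW} use closest pair algorithms to sample pairs with exponential weights, in order to approximate Earth Mover's Distance. Section~\ref{sec:cp} is in the same spirit.

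\subsection{Outline of the paper}
Section~\ref{sec:prelim} collects our tools. Section~\ref{sec:hash} analyzes the hashing estimator, and Section~\ref{sec:reduction} turns it into a sparsifier. Section~\ref{sec:gauss} treats the Gaussian kernel and Section~\ref{sec:lower} the lower bounds. Three short proofs are deferred to Section~\ref{sec:proofs}, and Section~\ref{sec:open} lists open questions.

\section{Preliminaries}\label{sec:prelim}

Arithmetic on reals and draws from standard distributions have unit cost. Put $\Gamma=n\Phi/(\tau\eps)$, omitting $\Phi$ in results that do not involve the spread. \emph{With high probability} means with failure probability at most $\Gamma^{-c}$, for a constant $c$ as large as we wish. Given $\tau\in(0,1]$, we write $w_\tau=w+\tau$, which takes values in $[\tau,2]$.

\begin{definition}
A weighted graph $H$ is an \emph{$(\eps,\tau)$-sparsifier} if $\pm(L_H-L_w)\preceq\eps(L_w+\tau nI)$.
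\end{definition}

Both Laplacians vanish on the all-ones vector. Hence an $(\eps/2,\tau)$-sparsifier is an $\eps$-sparsifier whenever $\lambda_2\ge\tau n$.

\subsection{Basis of the approach}

For a positive definite matrix $A$, let $R_A(a,b)=(e_a-e_b)^\top A^{-1}(e_a-e_b)$. If $A=L_H+\gamma I$, this is the effective resistance in the graph obtained from $H$ by joining all vertices to a new vertex with weight $\gamma$. The resistance embedding of Spielman and Srivastava therefore takes the following form.

\begin{theorem}[\cite{SS}]\label{thm:ss}
Let $A=L_H+\gamma I$, where $H$ has $\tO(n)$ edges, and where $\gamma$ and the edge weights lie between $\Gamma^{-O(1)}$ and $\Gamma^{O(1)}$. In time $\tO(n)$ one can compute vectors $z_a\in\R^t$, $t=O(\log\Gamma)$, such that with high probability
$\frac12R_A(a,b)\le\|z_a-z_b\|_2^2\le\frac32R_A(a,b)$ for all $a,b$.
\end{theorem}

We also need a consequence of the matrix Bernstein inequality.

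\begin{theorem}[\cite{Tro}]\label{thm:bern}
Let $Y_1,\dots,Y_N$ be independent copies of a positive semidefinite $n\times n$ matrix $Y$ with $\|Y\|\le B$ and $\|\E Y\|\le1$. For $\eps\in(0,1]$,
\[
\Pr\Bigl[\bigl\|\tfrac1N\textstyle\sum_iY_i-\E Y\bigr\|>\eps\Bigr]\le2n\,e^{-N\eps^2/(3B)}.
\]
\end{theorem}

\subsection{Summation structures}

An ordering of $X$ determines a balanced binary tree of height $h=\lceil\log_2n\rceil$ with $X$ at its leaves. We identify a \emph{node} with the set of leaves below it. Every interval of the ordering is a disjoint union of $O(\log n)$ nodes, and the sizes of all nodes add up to $O(n\log n)$. For a node $V$ and a point $a\notin V$, let
\[
Z(a,V)=\sum_{b\in V}w_\tau(a,b)\in[\tau,2n],\qquad\text{and put}\qquad\eta=\frac1{2(h+1)}.
\]

\begin{definition}
A \emph{$(P,Q)$-summation structure} for $w_\tau$ is a randomized data structure that is built in time $P$ from any given ordering. It answers a query $(a,V)$ in time $Q$ with a number $\widehat Z(a,V)$. With high probability, $e^{-\eta}\le\widehat Z(a,V)/Z(a,V)\le e^{\eta}$ for all nodes $V$ and all $a\notin V$.
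\end{definition}

We remember past answers, so all random choices of the structure may be regarded as fixed before the first query. To build such a structure, additive estimates are enough.

\begin{lemma}[Halving]\label{lem:halving}
Let $Z\in[\tau,2n]$. Suppose that for each power of two $M\in[Z,4n)$ we can obtain a number $Z_M$ with $|Z_M-Z|\le\eta M/8$. By requesting $O(\log(n/\tau))$ of these numbers, in decreasing order of $M$ and never with $M<Z$, we can find $Z$ to within a factor $e^{\pm\eta}$.
\end{lemma}

For a query $a$ and a power of two $\theta\in[\tau,2]$, \emph{weight class $\theta$} consists of the points $b$ with $\theta/2<w_\tau(a,b)\le\theta$. These classes partition $V$. If $M\ge Z(a,V)$ is a power of two, the classes with $\theta>M$ are empty.

\subsection{Distance sensitive hashing}

We need collision probabilities that peak at a prescribed distance. Following Aum\"uller et al.~\cite{ACPS}, we multiply a decreasing collision probability by an increasing one, and hash data and queries by different functions. The particular choice below has a convenient closed form.

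\begin{lemma}\label{lem:dsh}
For each of $\ell_1$ and $\ell_2$ there are random functions $F_0,F,G$ on $\R^d$, computable in time $O(d)$, such that for all $a,b$ at distance $r=e^u$,
\[
\Pr[F_0(a)=F_0(b)]=\frac1{1+r},\qquad\Pr[G(a)=F(b)]=\frac1{8\cosh^2(u/2)}.
\]
\end{lemma}

\section{Variance and Cost of the Multi-resolution Estimator}\label{sec:hash}

\begin{theorem}\label{thm:sum}
If $w_\tau$ is $(\delta,D)$-stable, it has a summation structure with $P=\tO(dn^{3/2})$ and $Q=\tO(d(D+n^{1-\delta^2/100}))$.
\end{theorem}

If $\delta\le1/\sqrt{\log n}$, exact summation meets these bounds, so assume otherwise. Rescale the points so that all distances lie in $[1,\Phi]$. Set
\[
k=\Bigl\lceil\frac{\log n}{2\log8}\Bigr\rceil,\qquad\Delta=\min\{\delta,k^{-1/2}\},\qquad u_j=j\Delta\quad\Bigl(0\le j\le\Bigl\lceil\frac{\log\Phi}{\Delta}\Bigr\rceil\Bigr).
\]
There are $\tO(1)$ values of $j$, and $8^k\le8\sqrt n$.

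Fix a node $V$. A \emph{table of type $(j,q)$} keeps each point of $V$ independently with probability $q$. It draws $k$ independent pairs $(F_i,G_i)$ from Lemma~\ref{lem:dsh}, and stores each kept point $b$ under the key $(F_i(e^{-u_j}b))_{i\le k}$. A query $a$ reads the bucket with key $(G_i(e^{-u_j}a))_{i\le k}$. Writing $u(b)=\log\|a-b\|$, the point $b$ is in this bucket with probability $q\,p_j(b)$, where
\begin{equation}\label{eq:p}
p_j(b)=8^{-k}\cosh^{-2k}\Bigl(\frac{u(b)-u_j}2\Bigr).
\end{equation}

Now fix $a\notin V$ and a power of two $M\in[Z(a,V),4n)$. For $\theta\le M$, the \emph{cell} $V_{j,\theta}$ consists of the points $b\in V$ of weight class $\theta$ with $-\Delta/2\le u(b)-u_j<\Delta/2$. The indicators of the cells are a partition of unity on $V$. We estimate the weight of $V_{j,\theta}$ from a table of type $(j,q)$ with $q=\theta/M$. If $\mathcal B$ is the bucket of $a$, the estimator is
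\[
Y=\sum_{b\in\mathcal B\cap V_{j,\theta}}\frac{w_\tau(a,b)}{q\,p_j(b)}.
\]

\begin{lemma}[Moments]\label{lem:moments}
$\E Y=\sum_{b\in V_{j,\theta}}w_\tau(a,b)$ and $\E Y^2\le4\cdot8^kM^2$.
\end{lemma}
\begin{proof}
The first claim is immediate. For $b$ in the cell, $\cosh x\le e^{x^2/2}$ gives
$p_j(b)\ge8^{-k}e^{-k\Delta^2/16}\ge8^{-k}/2$. Two distinct points $b,b'$ both lie in $\mathcal B$ with probability at most $q^2\min\{p_j(b),p_j(b')\}$. Summing over the cell,
\[
\E Y^2\le\sum_b\frac{w_\tau(a,b)^2}{q\,p_j(b)}+\sum_{b\ne b'}\frac{w_\tau(a,b)\,w_\tau(a,b')}{\max\{p_j(b),p_j(b')\}}
\le2\cdot8^k\Bigl(\frac{\theta M}{q}+M^2\Bigr)=4\cdot8^kM^2.\qedhere
\]
\end{proof}

Computing $Y$ requires a scan of the whole bucket, including its points outside the cell. This is where stability enters.

\begin{lemma}[Bucket size]\label{lem:bucket}
If $V_{j,\theta}\ne\emptyset$, then $\E|\mathcal B|\le8^{-k}(2D+n^{1-\delta^2/100})$.
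\end{lemma}
\begin{proof}
Pick $b_0\in V_{j,\theta}$, and call $b\in V$ \emph{near} if $|u(b)-u_j|\le\delta/2$. A near point has $|u(b)-u(b_0)|\le\delta$, so $w_\tau(a,b)\ge\theta/(2D)$. The total weight is at most $M$, so there are at most $2DM/\theta=2D/q$ near points. Each lies in $\mathcal B$ with probability at most $q8^{-k}$.

For any other point, we use $\cosh x\ge e^{x^2/3}$ for $|x|\le1$ in~\eqref{eq:p}:
\[
8^kp_j(b)\le\cosh^{-2k}(\delta/4)\le e^{-k\delta^2/24}\le n^{-\delta^2/(48\log8)}\le n^{-\delta^2/100}.
\]
There are at most $n$ such points, and $q\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sum}]
Let $J=\tO(1)$ be the number of pairs $(j,\theta)$. Put $\xi=\eta/(8J)$ and $T=\lceil40\cdot8^k/\xi^2\rceil=\tO(\sqrt n)$.

\emph{Preprocessing.} For each node, each $j$ and each power of two $q\in[\tau/(4n),1]$, build $O(\log\Gamma)$ groups of $T$ independent tables of type $(j,q)$. This takes time $\tO(dn^{3/2})$ in total.

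\emph{Querying.} Given $a$, $V$, $M$ and a cell, each group of the appropriate type returns the mean of $Y$ over its tables. The exception is that a group returns $0$, without scanning, if its $T$ buckets hold more than
\[
10\,T\,8^{-k}(2D+n^{1-\delta^2/100})=\tO(D+n^{1-\delta^2/100})
\]
points in total. We take the median over the groups, and let $Z_M$ be the sum of the medians over all cells. Hashing the query takes time $\tO(d\sqrt n)$, so $Z_M$ is computed within the claimed time.

\emph{Accuracy.} For an empty cell every group returns $0$, which is correct. For a nonempty cell, the exception has probability at most $1/10$, by Lemma~\ref{lem:bucket} and Markov's inequality. The mean errs by more than $\xi M$ with probability at most $1/10$, by Lemma~\ref{lem:moments} and Chebyshev's inequality. So the median is within $\xi M$ of the weight of the cell with high probability. A union bound over all $a$, $V$, $M\ge Z(a,V)$ and cells gives $|Z_M-Z(a,V)|\le J\xi M=\eta M/8$ throughout. Lemma~\ref{lem:halving} completes the proof.
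\end{proof}

\section{Reduction from Sparsification to Summation}\label{sec:reduction}

\begin{theorem}\label{thm:reduction}
Let $w:X\times X\to[0,1]$ be symmetric, and suppose that $w_\tau$ has a $(P,Q)$-summation structure. With probability at least $1-1/n$, one can compute an $(\eps,\tau)$-sparsifier of $w$ with $O(n\log n/\eps^2)$ edges in time $\tO(P+n(Q+d)/\eps^2)$.
\end{theorem}

We first describe one stage of the algorithm. Let $A=L_{w_\tau}+\gamma I$ with $\tau n\le\gamma\le4n$, and write $R=R_A$. Suppose that we have a matrix $\widetilde A$ of the form required by Theorem~\ref{thm:ss}, with
\begin{equation}\label{eq:crude}
\tfrac12A\preceq\widetilde A\preceq3A.
\end{equation}
Applying Theorem~\ref{thm:ss} to $\widetilde A$ gives vectors $z_a\in\R^t$ such that, with high probability,
\begin{equation}\label{eq:z}
\tfrac16R(a,b)\le\|z_a-z_b\|_2^2\le3R(a,b).
\end{equation}
We condition on this event. Since $\tau nI\preceq A\preceq6nI$, every pair of distinct vertices has
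$\|z_a-z_b\|_2^2\in[1/(18n),\,6/(\tau n)]$.

\subsection{A partition of unity for resistances}

For each coordinate $i\in[t]$, order $X$ by $z_{a,i}$ and form the corresponding tree. Call an integer $\ell$ \emph{relevant} if $4^{\ell+1}>1/(36nt)$ and $4^\ell\le6/(\tau n)$. For every $a$, every $i$ and every relevant $\ell$, the set
\[
\{b:\ 2^\ell\le z_{b,i}-z_{a,i}<2^{\ell+1}\}
\]
is an interval of the $i$-th ordering that excludes $a$. We split it into $O(\log n)$ nodes $V$, and for each we create a \emph{piece} $(a,V,\kappa)$ with \emph{coefficient} $\kappa=4^\ell$. The piece \emph{covers} the edges $\{a,b\}$ with $b\in V$. There are $\tO(n)$ pieces, and binary search finds them in time $\tO(n)$.

Let $\widetilde R(a,b)$ be the sum of the coefficients of the pieces that cover $\{a,b\}$. It can be computed from $z_a$ and $z_b$ in time $\tO(1)$.

\begin{lemma}\label{lem:pieces}
For all $a\ne b$ we have $R(a,b)/48\le\widetilde R(a,b)\le3R(a,b)$. Moreover,
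\[
\Sigma:=\sum_{\text{pieces }(a,V,\kappa)}\kappa\,Z(a,V)\le3n.
\]
\end{lemma}
\begin{proof}
Suppose that $|z_{a,i}-z_{b,i}|\in[2^\ell,2^{\ell+1})$ with $\ell$ relevant. Then exactly one piece from coordinate $i$ covers $\{a,b\}$, and its coefficient is between $(z_{a,i}-z_{b,i})^2/4$ and $(z_{a,i}-z_{b,i})^2$. Each remaining coordinate contributes no piece and has squared difference less than $1/(36nt)$. Together these coordinates carry at most half of $\|z_a-z_b\|_2^2$. Hence
\[
\tfrac18\|z_a-z_b\|_2^2\le\widetilde R(a,b)\le\|z_a-z_b\|_2^2,
\]
and~\eqref{eq:z} gives the first claim. For the second,
\[
\Sigma=\sum_{\{a,b\}}w_\tau(a,b)\widetilde R(a,b)\le3\sum_{\{a,b\}}w_\tau(a,b)R(a,b)=3\operatorname{tr}(A^{-1}L_{w_\tau})\le3n.\qedhere
\]
\end{proof}

In particular every edge is covered, and the ratios $\kappa/\widetilde R(a,b)$ over the pieces that cover it add up to one. This is our partition of unity.

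\subsection{Sampling the pieces}

\begin{lemma}\label{lem:stage}
Let $v$ be either $w$ or $w_\tau$, and let $\zeta\in(0,1]$. Given $\widetilde A$ as in~\eqref{eq:crude} and an integer $N\ge n$, one can compute in time $\tO(P+N(Q+d))$ a graph $H$ with at most $N$ edges such that
\[
\pm(L_H-L_v)\preceq\zeta A,
\]
except with probability $2n\,e^{-N\zeta^2/(1200n)}+\Gamma^{-c}$.
\end{lemma}
\begin{proof}
Build a summation structure for each of the $t$ orderings, with fresh randomness. Fix their random choices, and assume that all their answers are accurate. Compute $\widehat Z(a,V)$ for every piece. One sample is drawn in two steps.
\begin{enumerate}
\item Choose a piece $(a,V,\kappa)$ with probability proportional to $\kappa\widehat Z(a,V)$.
\item Descend from $V$ to a leaf $b$, moving at each step to a child $V'$ with probability proportional to $\widehat Z(a,V')$.
\end{enumerate}
The probability $\pi$ of the resulting piece and leaf is the product of the probabilities of the choices made, so we know it exactly. With exact sums, this product would telescope to $\kappa w_\tau(a,b)/\Sigma$. There are at most $h+1$ choices, and each is distorted by at most $e^{2\eta}$. By Lemma~\ref{lem:pieces},
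\begin{equation}\label{eq:pi}
\pi\ge e^{-2\eta(h+1)}\frac{\kappa\,w_\tau(a,b)}{\Sigma}\ge\frac{\kappa\,w_\tau(a,b)}{3e\,n}.
\end{equation}
To the sample we associate the weighted edge
\begin{equation}\label{eq:edge}
U=\frac{\kappa}{\widetilde R(a,b)}\cdot\frac{v(a,b)}{\pi}\,L_{ab}.
\end{equation}
The first factor is a partition of unity, so $\E U=L_v\preceq A$. By~\eqref{eq:pi}, Lemma~\ref{lem:pieces} and $v\le w_\tau$,
\[
\|A^{-1/2}UA^{-1/2}\|=\frac{\kappa\,v(a,b)}{\pi}\cdot\frac{R(a,b)}{\widetilde R(a,b)}\le3e\,n\cdot48\le400n.
\]
Let $L_H$ be the mean of $N$ independent copies of $U$, and apply Theorem~\ref{thm:bern} to $A^{-1/2}UA^{-1/2}$. Each sample uses at most $2h$ queries and one evaluation of $w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Let $\gamma_s=2^s\tau n$ and $A_s=L_{w_\tau}+\gamma_sI$. Let $S\ge1$ be the least integer with $\gamma_S\ge2n$, so that $\gamma_S<4n$ and $S=O(\log(2/\tau))$. We run stages $s=S,\dots,0$. At the start of stage $s$ we hold a matrix $\widetilde A_s$ that satisfies~\eqref{eq:crude} for $A_s$. Since $L_{w_\tau}\preceq2nI$, we may begin with $\widetilde A_S=\gamma_SI$.

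For $s\ge1$, apply Lemma~\ref{lem:stage} with $v=w_\tau$, $\zeta=1/2$ and $N=O(n\log\Gamma)$. Call the result $H_s$, and set $\widetilde A_{s-1}=L_{H_s}+\gamma_sI$. Then
\[
\tfrac12A_{s-1}\preceq\tfrac12A_s\preceq\widetilde A_{s-1}\preceq\tfrac32A_s\preceq3A_{s-1}.
\]
The weights of $H_s$ are at most $\|L_{H_s}\|\le5n$. They are at least $\Gamma^{-O(1)}$ by~\eqref{eq:edge}, because $v\ge\tau$, $\pi\le1$ and $\kappa/\widetilde R\ge\tau/(864t)$. So $\widetilde A_{s-1}$ has the form required for the next stage.

For $s=0$, apply Lemma~\ref{lem:stage} with $v=w$, $\zeta=\eps/2$ and $N=O(n\log n/\eps^2)$. The output is an $(\eps,\tau)$-sparsifier, since $A_0\preceq L_w+2\tau nI$. Adding the running times and the failure probabilities over the stages proves the theorem.
\end{proof}

\subsection{Main Result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Adding $\tau$ to $w$ preserves $(\delta,D)$-stability. Theorems~\ref{thm:sum} and~\ref{thm:reduction} give an $(\eps/2,\tau)$-sparsifier in the stated time. It is an $\eps$-sparsifier, because $w\ge\tau$ implies $\lambda_2\ge\tau n$.
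\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lip}]
Take $\delta=1/(2C)$, so that $D=\sqrt n$. If the distances lie in $[r_0,\Phi r_0]$, then dividing the kernel by $f(r_0)\Phi^{\Lambda}$ puts its values in $[\Phi^{-2\Lambda},1]$. Thus $\log(1/\tau)=O(\log^2n)$, and Theorem~\ref{thm:main} applies.
\end{proof}

\section{Faster Algorithms for the Gaussian Kernel}\label{sec:gauss}

In this section $w(a,b)=e^{-\|a-b\|_2^2}$, and points may repeat. We supply Theorem~\ref{thm:reduction} with two other summation structures.

\subsection{Through density estimation}

\begin{theorem}[\cite{CKNS}, in the form used in~\cite{SSX}]\label{thm:ckns}
Let $\xi,\mu\in(0,1)$. A set $V$ of $m\le n$ points can be preprocessed in time $\tO(dm\,\xi^{-2}\mu^{-0.173-o(1)})$ so that the following holds. For a query $a$ with density $\rho=\frac1m\sum_{b\in V}w(a,b)$, a number in $[\rho,(1+\xi)\rho+\mu]$ is returned with high probability in time $\tO(d\,\xi^{-2}\mu^{-0.173-o(1)})$.
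\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}(a)]
Build this structure on every node, with $\xi=\eta$ and $\mu=\eta\tau$. If it returns $\hat\rho$, then $|V|(\hat\rho+\tau)$ lies between $Z(a,V)$ and $(1+\eta)Z(a,V)$. This is a summation structure with $Q=\tO(d\tau^{-0.173-o(1)})$ and $P=\tO(nQ)$. Apply Theorem~\ref{thm:reduction}.
\end{proof}

\subsection{Through closest pair}\label{sec:cp}

The first row of Table~\ref{tbl} rests on the following bound.

\begin{lemma}\label{lem:stable}
Let $f(r)=e^{-r^p}+\tau$ with $0<p\le2$. If $0<\delta\le1/2$ and $r'\le e^\delta r$, then $f(r)\le2\tau^{-4\delta}f(r')$.
\end{lemma}

\begin{lemma}\label{lem:cp}
Let $\tau=n^{-C}$ for a constant $C\ge1$, and let $\delta=1/(32C)$. If $\delta$-closest pair can be solved in time $n^{2-\varphi}d^{O(1)}$, then $w_\tau$ has a summation structure with $P=\tO(dn^{7/4}+n^{2-\varphi/8})$ and $Q=O(dn^{3/4})$.
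\end{lemma}
\begin{proof}
Queries to nodes of size below $n^{3/4}$ are answered exactly. For each of the $O(n^{1/4})$ other nodes $V$, we compute all answers in advance, by running Lemma~\ref{lem:halving} for all $a\notin V$ at once. Fix $V$ and $M$. Let $X_M$ be the set of queries that request $Z_M$, and assume that it is nonempty. Each $a\in X_M$ has $Z(a,V)\le M$.

\emph{Estimation.} For each weight class $\theta\le M$, draw a fresh sample $V_\theta\subseteq V$ at rate $q=\min\{1,\sigma\theta/M\}$. For each $a\in X_M$, estimate the weight of the class by the sum of $w_\tau(a,b)/q$ over its points $b\in V_\theta$. If $q=1$, this is exact. Otherwise it is a sum of independent terms in $[0,M/\sigma]$ with mean at most $M$, so its error exceeds $\xi M$ with probability at most $2e^{-\sigma\xi^2/3}$. Take $\xi$ to be $\eta/8$ divided by the number of classes. Then some $\sigma=\tO(1)$ gives the accuracy needed in Lemma~\ref{lem:halving} with high probability.

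\emph{Listing.} It remains to find the pairs in $X_M\times V_\theta$ of weight above $\theta/2$. If $\theta\le2\tau$, then $\tau|V|\le M$ gives $\E|V_\theta|\le2\sigma$, and we inspect all pairs. Otherwise, define $r>0$ by $e^{-r^2}+\tau=\theta/2$. The pairs we want are within distance $r$.

Apply a Johnson--Lindenstrauss map to dimension $O(\log\Gamma)$ that, with high probability, multiplies every distance by a factor in $[1,e^\delta]$. Cut $X_M$ and $V_\theta$ into blocks of size $m=\lceil n^{1/8}\rceil$, the last blocks possibly smaller. On each pair of projected blocks, run the closest pair algorithm with radius $e^\delta r$, and amplify it by repetition. If it accepts, inspect all original pairs in the two blocks. This finds every pair within distance $r$.

\emph{Cost.} An accepted pair of blocks contains two points within distance $e^{2\delta}r$. By Lemma~\ref{lem:stable}, their weight is at least $\theta/(2D)$, where $D=2\tau^{-8\delta}=2n^{1/4}$. A query $a\in X_M$ has at most $2DM/\theta$ such partners in $V$, and with high probability $O(\sigma D)$ of them are sampled. So $\tO(n^{5/4})$ pairs of blocks are accepted, and each costs $O(dm^2)$. Over all large nodes and all $M$ and $\theta$, the inspections take time $\tO(dn^{7/4})$.

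A node $V$ causes $\tO(n|V|/m^2)$ calls to the closest pair algorithm. Over all nodes these take time $\tO((n^2/m^2)\,m^{2-\varphi})=\tO(n^{2-\varphi/8})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}(b) and of the first inequality in Theorem~\ref{thm:equiv}]
Lemma~\ref{lem:cp} and Theorem~\ref{thm:reduction} give an $\eps$-sparsifier in time $\tO(dn^{7/4}/\eps^2+n^{2-\varphi/8})$. As $\varphi/8\le1/4$, the inequality follows. For small $\delta$, Alman, Chan and Williams~\cite{ACW} solve $\delta$-closest pair in randomized time $\tO(dn+n^{2-\Omega(\delta^{1/3}/\log(1/\delta))})$. This gives Theorem~\ref{thm:gauss}(b).
\end{proof}

\section{Lower Bounds}\label{sec:lower}

We rely on two hardness results for Euclidean closest pair.

\begin{theorem}\label{thm:hard}
Assume SETH, and let $\varphi>0$.
\begin{enumerate}
\item[(i)] \textup{(Rubinstein~\cite{Rub})} For some $\delta>0$, $\delta$-closest pair in dimension $O(\log n)$ has no $O(n^{2-\varphi})$ time algorithm.
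\item[(ii)] \textup{(Karthik and Manurangsi~\cite{KM})} For some constant $c$, finding the closest pair exactly among $n$ points of $\{0,1\}^d$, with $d=(\log n)^c$, has no $O(n^{2-\varphi})$ time algorithm.
\end{enumerate}
\end{theorem}

A close pair can be detected from the weight of one cut, as in~\cite{BIS,ACSS}.

\begin{lemma}\label{lem:cut}
Let $w(a,b)=f(\|a-b\|)$ on $X=X_1\sqcup X_2$, where $f$ is positive and non-increasing and $f(r_0)\ge n^2f(r_1)$. A $\frac12$-sparsifier distinguishes the case that some cross pair is within distance $r_0$ from the case that all cross pairs are at distance at least $r_1$.
\end{lemma}
\begin{proof}
The cut $(X_1,X_2)$ has weight at least $f(r_0)$ in the first case, and at most $(n^2/4)f(r_1)\le f(r_0)/4$ in the second. In the sparsifier these bounds become $f(r_0)/2$ and $3f(r_0)/8$.
\end{proof}

\begin{proof}[Proof of the second inequality in Theorem~\ref{thm:equiv}]
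Let $\delta=40/C\le1$, and take an instance of $\delta$-closest pair with $n$ points in total and $r=1$. We first bound its diameter. Compose $F_0$ from Lemma~\ref{lem:dsh} with a uniformly random map to $\{0,1\}$. Two points at distance $\rho$ then receive different bits with probability $\rho/(2+2\rho)$. This is at most $1/4$ for $\rho\le1$. For $\rho\ge e^\delta$ it is at least
\[
\tfrac14+\tfrac14\tanh(\delta/2)\ge\tfrac14+\tfrac{\delta}{10}.
\]
Take $d'=O(\delta^{-2}\log n)$ independent bits of this kind. By Hoeffding's inequality, with probability $1-1/n$ every normalized Hamming distance is within $\delta/40$ of its mean.

Scale the cube $\{0,1\}^{d'}$ by $\sqrt{C\log n/d'}$. A pair at normalized Hamming distance $x$ now has Gaussian weight $n^{-Cx}\ge n^{-C}$. A close cross pair has $x\le\frac14+\frac{\delta}{40}$, and a far one has $x\ge\frac14+\frac{3\delta}{40}$. The weights at these two thresholds have ratio $n^{C\delta/20}=n^2$, so Lemma~\ref{lem:cut} applies. A constant number of repetitions restores the success probability.
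\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
(a) Split the points into clusters of size $\lfloor D/8\rfloor$, the last one possibly smaller. On a line, space each cluster evenly in an interval of length $1$, with gaps of length $3$ between the intervals. Give weight $1/D$ to the pairs inside a cluster and $1/(8n)$ to all other pairs. In a second instance, raise the weight of one random pair inside a cluster to $1$. Both instances are $(1,D)$-stable, since $3>e$. The maximum degree is at most $1/4$ in the first and at least $1$ in the second, so a $\frac12$-sparsifier tells them apart. Detecting one marked item among $\Omega(nD)$ candidates takes $\Omega(nD)$ evaluations.

(b) Take an instance of Theorem~\ref{thm:hard}(ii). Repeated points are found by sorting, so assume there are none. Let $f(r)=1$ for $r\le r_0$ and $f(r)=1/(4n)$ otherwise. This kernel is $(1,4n)$-stable. The maximum degree is at least $1$ if some pair is within distance $r_0$, and at most $1/4$ otherwise. Try $r_0^2=1,\dots,d$, with $O(\log n)$ repetitions for each value. This finds the minimum distance and a point that attains it, and a linear scan finds the other point.

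(c) By Theorem~\ref{thm:hard}(i), $\sCP(\delta)\to0$ as $\delta\to0$. On the instances built in the previous proof, the Gaussian kernel agrees with $f(r)=\max\{e^{-r^2},n^{-C}\}$, which is $(2C\log n)$-log-Lipschitz. Appending the coordinate $i/n^2$ to the $i$-th point makes the spread polynomial. It changes each weight by a factor $1-o(1)$, which the gap between $3/8$ and $1/2$ in Lemma~\ref{lem:cut} absorbs. Now choose $C$ with $\sCP(40/C)<\varphi$.
\end{proof}

\section{Remaining Proofs}\label{sec:proofs}

\subsection{Proof of Lemma~\ref{lem:halving}}
Start with the power of two $M\in[2n,4n)$, and maintain $Z\le M$. If $Z_M\ge3M/8$, then $Z\ge M/4$ and so $|Z_M-Z|\le\eta Z/2$. In this case $Z_M$ is within a factor $e^{\pm\eta}$ of $Z$, and we return it. Otherwise $Z<M/2$, and we halve $M$. Since $Z\ge\tau$, there are $O(\log(n/\tau))$ steps. \qed

\subsection{Proof of Lemma~\ref{lem:dsh}}
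We combine the random binning of~\cite{RR} with the random projections of~\cite{DIIM}. Let $W$ have density $xe^{-x}$ on $(0,\infty)$, and let $U$ be uniform in $[0,1]$. The map $y\mapsto\lfloor y/W+U\rfloor$ identifies two reals at distance $s$ with probability
\[
\int_s^\infty(1-s/x)\,xe^{-x}\,dx=e^{-s}.
\]
Let $E$ be a standard exponential variable. For $\ell_1$, let $F_0$ multiply its argument by $E$ and then bin each coordinate independently. The collision probability is $\E e^{-Er}=1/(1+r)$.

For $\ell_2$, let $F_0(a)$ be the bin of $\sqrt{2E}\,\langle g,a\rangle$, where $g$ is a standard Gaussian vector. The variable $\sqrt{2E}\,\langle g,a-b\rangle/r$ has characteristic function $\E e^{-Ex^2}=1/(1+x^2)$. It is therefore a standard Laplace variable, and its absolute value is a standard exponential. The collision probability is again $1/(1+r)$.

Finally, let $F_0,F_0'$ be independent copies, and let $\beta$ assign independent fair bits to the values of $F_0'$, generated on demand. Put
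\[
F(b)=\bigl(F_0(b),\ \beta(F_0'(b))\bigr),\qquad G(a)=\bigl(F_0(a),\ 1-\beta(F_0'(a))\bigr).
\]
Then
\[
\Pr[G(a)=F(b)]=\frac1{1+r}\cdot\frac r{1+r}\cdot\frac12=\frac1{8\cosh^2(u/2)}.
\]
\qed

\subsection{Proof of Lemma~\ref{lem:stable}}
If $r^p\ge\log(1/\tau)$, then $f(r)\le2\tau\le2f(r')$. Otherwise
$(r')^p-r^p\le(e^{2\delta}-1)r^p\le4\delta\log(1/\tau)$, and so $f(r)\le\tau^{-4\delta}f(r')$. \qed

\section{Open Questions}\label{sec:open}

\paragraph{The exponent.} We determine when a polynomial saving is possible, but not its size. For Gaussian graphs, Theorem~\ref{thm:equiv} ties this to the open question of the complexity of approximate closest pair. For general stable weights, we do not know the best function of $\delta$ that can replace $\delta^2/100$ while the first term remains $nD$.

\paragraph{Individual kernels.} Our thresholds concern classes of kernels. For a single decreasing kernel, a drop of at most $n^{1-\Omega(1)}$ over every window of some constant ratio is easy by Theorem~\ref{thm:main}. A drop of $n^2$ over one window of ratio $e^\delta$ is as hard as $\delta$-closest pair by Lemma~\ref{lem:cut}. A full classification of the kernels in between remains open.

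\paragraph{Dynamic point sets.} Each stage builds its tables on orderings that depend on the whole graph. It would be useful to maintain a sparsifier for the same kernels under insertions and deletions, in sublinear time per update.

\end{document}
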